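\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\baselineskip=14.5pt

\title[Tannakian group of semistable bundles]{The Tannakian group of
semistable bundles over a curve in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a connected smooth projective curve of genus $g\geq 2$ over an
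algebraically closed field $k$ of characteristic zero. We determine the
$S$--fundamental group scheme of $X$, and also the group scheme given by
the semistable vector bundles over $X$ of all slopes. Both depend only on
$g$ and $k$. Every isomorphism between the \'etale fundamental groups of
two such curves lifts to an isomorphism between their $S$--fundamental
group schemes. The maximal pro--reductive quotient of the $S$--fundamental
group scheme is an explicit fiber product, and it is isomorphic to the
pro--reductive completion over $k$ of the surface group $\Gamma_g$. Hence
for every such $k$, including $\overline{\Q}$, the polystable vector
bundles of degree zero over $X$ and the semisimple representations of
$\Gamma_g$ over $k$ form equivalent tensor categories. The equivalence is
not canonical.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Let $X$
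be a connected smooth projective curve over $k$ of genus $g\geq 2$, with a
base point $x\in X(k)$. The semistable vector bundles of degree zero over
$X$ form a neutral Tannakian category. Its group scheme ${\mathcal S}_X$
is called the $S$--fundamental group scheme of $X$. Semistable bundles of
all slopes give a $\Q$--graded Tannakian category, whose group scheme
${\mathcal G}_X$ has ${\mathcal S}_X$ as a quotient. Polystable bundles of
degree zero give the maximal pro--reductive quotient ${\mathcal R}_X$ of
${\mathcal S}_X$. So there are quotient maps
$$
{\mathcal G}_X\,\longrightarrow\,{\mathcal S}_X\,\longrightarrow\,
{\mathcal R}_X\,\longrightarrow\,\Pi_X\, ,
$$
where $\Pi_X$ is the \'etale fundamental group.

We consider the problem of determining these group schemes, and in
particular of deciding how much of the curve they remember. The answer is
that they remember only the genus.

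\begin{theorem}\label{thmA}
Let $X$ and $Y$ be pointed connected smooth projective curves over $k$ of
the same genus $g\geq 2$.
\begin{enumerate}
\item Every isomorphism of profinite groups $\Pi_X\longrightarrow\Pi_Y$
lifts to an isomorphism of group schemes
${\mathcal S}_X\longrightarrow{\mathcal S}_Y$.

\item There is an isomorphism ${\mathcal G}_X\longrightarrow
{\mathcal G}_Y$ compatible with the gradings. In other words, the graded
categories of semistable vector bundles over $X$ and $Y$ are related by a
$k$--linear tensor equivalence that preserves ranks and degrees.
\end{enumerate}
\end{theorem}

Conversely, the genus can be read off from the group of connected
components, which is $\Pi_X$.

Let $\Gamma_g$ be the fundamental group of a closed oriented surface of
genus $g$. Its profinite completion is isomorphic to $\Pi_X$. Let
${\mathcal B}_g$ be the group scheme given by the finite dimensional
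semisimple representations of $\Gamma_g$ over $k$.

\begin{theorem}\label{thmB}
Every isomorphism $\Pi_X\longrightarrow\widehat{\Gamma}_g$ lifts to an
isomorphism ${\mathcal R}_X\longrightarrow{\mathcal B}_g$. Thus the
correspondence between \'etale trivializable vector bundles over $X$ and
representations of $\Gamma_g$ with finite image extends to a $k$--linear
tensor equivalence between polystable vector bundles of degree zero and
semisimple representations of $\Gamma_g$ over $k$.
\end{theorem}

This is a statement of Narasimhan--Seshadri type that holds over every
algebraically closed field of characteristic zero. Unlike the classical
correspondence, the equivalence depends on choices, and it is not claimed
to respect families of bundles.

Both theorems come from a description of the groups. We show that
${\mathcal R}_X$ is a fiber product over $\Pi_X$ of elementary extensions
of $\Pi_X$, in which every possible type of factor is repeated
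${\rm card}(k)$ times (Proposition \ref{unique} and Theorem
\ref{saturated}). The main step is to construct enough principal bundles,
defined over $k$, whose monodromy is a prescribed disconnected semisimple
group. Since $k$ may be countable, it is not enough to show that a very
general bundle has the required properties. The unipotent radical of
${\mathcal S}_X$ is then determined by the Riemann--Roch theorem, and
${\mathcal G}_X$ is obtained from ${\mathcal S}_X$ by one more fiber
product. These two steps are carried out in Section \ref{sec6}.

The group scheme ${\mathcal S}_X$ and the monodromy of a semistable
principal bundle were introduced in \cite{BPS}, and ${\mathcal G}_X$ was
constructed in \cite{BP}; see \cite{La1} for higher dimensions. The
$S$--fundamental group scheme has been computed for elliptic curves
\cite{Le} and for abelian varieties \cite{La2}, where it is commutative.
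For $k=\C$, the theorem of Narasimhan and Seshadri \cite{NS} describes
${\mathcal R}_X$ through unitary representations, and Simpson
\cite[Section 3]{Si} describes the extensions between polystable bundles.
In particular it was known that ${\mathcal R}_X$ depends only on $g$ when
$k=\C$. That description does not say which unitary representations give
bundles defined over a subfield such as $\overline{\Q}$. Over $\C_p$,
Deninger and Werner \cite{DW} attach representations of $\Pi_X$ to bundles
of degree zero with potentially strongly semistable reduction. We know of
no earlier determination of ${\mathcal S}_X$ for $g\geq 2$ over a general
field $k$. The principle of recognizing a large group by counting its
quotients of each type is familiar from the theory of free profinite and
free proalgebraic groups \cite{Wi}.

\section{The Tannakian groups of a pointed curve}\label{sec2}

Set $\kappa:={\rm card}(k)$. All group schemes are affine and defined over
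$k$, unless another field is specified. Profinite groups are regarded as
group schemes. A group scheme is \textit{pro--reductive} if all its
representations are semisimple; it need not be connected. The identity
component of $G$ is denoted by $G^\circ$, and its group of characters by
$G^*$. For an abelian group $\Lambda$, let $D(\Lambda)$ be the
diagonalizable group scheme with character group $\Lambda$. A quotient map
of group schemes is surjective on $k$--points \cite[III, \S 3, 7.6]{DG}.
We refer to \cite{DM} for Tannakian duality.

Following \cite{BP}, let ${\mathcal C}_X$ be the category of finite graded
sums $\bigoplus_{\lambda\in\Q}V_\lambda$, where $V_\lambda$ is zero or a
semistable vector bundle of slope $\lambda$. Morphisms preserve the
grading. With the fiber functor at $x$, this is a neutral Tannakian
category, and ${\mathcal G}_X$ is its group scheme. The grading is a
central homomorphism $D(\Q)\longrightarrow{\mathcal G}_X$, whose cokernel
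is ${\mathcal S}_X$.

Let $G$ be a linear algebraic group. For a principal $G$--bundle $P$ and a
$G$--module $W$, the associated vector bundle is denoted by $P(W)$. A
homomorphism ${\mathcal S}_X\longrightarrow G$ is the same thing as a
principal $G$--bundle $P$ over $X$, with a point over $x$, such that all
$P(W)$ are semistable of degree zero. The image $M\subset G$ is the
\textit{monodromy group} of $P$. The subbundles of $P(W)$ of degree zero
correspond to the $M$--submodules of $W$. Hence $P(W)$ is stable if and
only if $M$ acts irreducibly on $W$.

\begin{remark}\label{adjoint}
Suppose that $G^\circ$ is semisimple and that the adjoint vector bundle of
$P$ is semistable. Then all $P(W)$ are semistable of degree zero. Indeed,
on a finite \'etale cover $P$ reduces to a semistable principal
$G^\circ$--bundle. In characteristic zero, the vector bundles associated
to such a bundle are semistable of degree zero \cite[Theorem 3.18]{RR}.
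\end{remark}

The finite quotients of ${\mathcal S}_X$ correspond to the pointed
connected \'etale Galois covers of $X$. Therefore $\Pi_X$ is the group of
connected components of both ${\mathcal S}_X$ and ${\mathcal R}_X$. In the
same way, $\widehat{\Gamma}_g$ is the group of connected components of
${\mathcal B}_g$.

\begin{lemma}\label{covers}
Let $f:X'\longrightarrow X$ be the pointed \'etale cover given by an open
subgroup $\Pi'\subset\Pi_X$. The inverse images of $\Pi'$ in
${\mathcal S}_X$ and ${\mathcal R}_X$ are ${\mathcal S}_{X'}$ and
${\mathcal R}_{X'}$ respectively. If $\Gamma'\subset\Gamma_g$ has finite
index, then the inverse image of $\widehat{\Gamma}'$ in ${\mathcal B}_g$
is the pro--reductive completion of $\Gamma'$.
\end{lemma}

\begin{proof}
The representations of the inverse image of $\Pi'$ in ${\mathcal S}_X$ are
the modules, in the category of representations of ${\mathcal S}_X$, over
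the algebra of functions on $\Pi_X/\Pi'$. This algebra corresponds to
$f_*{\mathcal O}_{X'}$. A vector bundle $V$ over $X'$ is semistable of
degree zero if and only if $f_*V$ is, as one sees on a Galois closure of
$f$. This gives the assertion for ${\mathcal S}_X$. The assertion for
${\mathcal R}_X$ follows, because an open subgroup has the same unipotent
radical as the whole group. The same argument applies to
${\mathcal B}_g$, since restriction and induction between $\Gamma_g$ and
$\Gamma'$ preserve semisimplicity.
\end{proof}

We will use the Chevalley--Weil formula in the following form. If $\Gamma$
is a surface group of genus $g$ and $\Delta\subset\Gamma$ is a normal
subgroup of finite index, then
\begin{equation}\label{cw}
H_1(\Delta,\,\Q)\,\cong\,\Q^2\oplus\Q[\Gamma/\Delta]^{2g-2}
\end{equation}
as $\Gamma/\Delta$--modules. So for $g\geq 2$ every irreducible
representation of $\Gamma/\Delta$ occurs in it.

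\section{Saturated extensions of a profinite group}\label{sec3}

Fix a profinite group $\Pi$. By a \textit{$\Pi$--group} we mean a
pro--reductive group scheme $R$ with a quotient map
$R\longrightarrow\Pi$ whose kernel is $R^\circ$. For an open subgroup
$\Pi'\subset\Pi$, let $R_{\Pi'}\subset R$ be its inverse image. The group
$R^\circ$ is the inverse limit of the $R_N$, where $N$ runs over the open
normal subgroups of $\Pi$. Hence any homomorphism from $R^\circ$ to a
linear algebraic group extends to some $R_N$. In particular,
$$
\Lambda\,:=\,(R^\circ)^*\,=\,\varinjlim_N R_N^*\, .
$$
This is a torsionfree discrete $\Pi$--module.

Let $I$ be the set of normal subgroup schemes of $R^\circ$ for which the
quotient is a simple algebraic group of adjoint type. For $i\in I$, let
$H_i$ be the simply connected cover of this quotient. The group $\Pi$ acts
on $I$ by conjugation, and the stabilizer $\Pi_i$ of $i$ is open. Consider
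the following two conditions.
\begin{enumerate}
\item[(S1)] The group $R_N^*$ is divisible for every open normal subgroup
$N\subset\Pi$.

\item[(S2)] For every $i\in I$, the map from $R^\circ$ to the adjoint
group of $H_i$ lifts to a homomorphism $q_i:R^\circ\longrightarrow H_i$.
\end{enumerate}

Under (S1) the group $\Lambda$ is a $\Q$--vector space. It is therefore a
direct sum of irreducible representations of $\Pi$ over $\Q$ with open
kernel. Under (S2) the lift $q_i$ is unique, because $R^\circ$ is
connected. So ${\rm kernel}(q_i)$ is normal in $R_{\Pi_i}$, and the
quotient $E_i$ is an extension
\begin{equation}\label{Ei}
1\,\longrightarrow\,H_i\,\longrightarrow\,E_i\,\longrightarrow\,\Pi_i
\,\longrightarrow\,1\, .
\end{equation}

A \textit{simple datum} is a pair $(\Pi',E)$, where $\Pi'\subset\Pi$ is an
open subgroup and $E$ is an extension of $\Pi'$ by a simply connected
almost simple algebraic group. Thus each $i\in I$ has a simple datum
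$(\Pi_i,E_i)$.

\begin{definition}\label{defsat}
A $\Pi$--group is called \textit{saturated} if it satisfies (S1), (S2) and
the following two conditions.
\begin{enumerate}
\item[(S3)] Every irreducible representation of $\Pi$ over $\Q$ with open
kernel has multiplicity $\kappa$ in $\Lambda$.

\item[(S4)] For every simple datum $(\Pi',E)$, there are exactly $\kappa$
elements $i\in I$ such that $\Pi_i=\Pi'$ and $E_i$ is isomorphic to $E$
over $\Pi'$.
\end{enumerate}
\end{definition}

We will show that these conditions determine $R$.

\begin{lemma}\label{product}
If {\rm (S2)} holds, then the natural homomorphism
$$
R^\circ\,\longrightarrow\,D(\Lambda)\times\prod_{i\in I}H_i
$$
is an isomorphism.
\end{lemma}

\begin{proof}
Let $G$ be an algebraic quotient of $R^\circ$. It is connected and
reductive, and its simple adjoint quotients form a finite subset
$J\subset I$. Let $G_1$ be the image of $R^\circ$ in
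$G\times\prod_{i\in J}H_i$. The projection $G_1\longrightarrow G$ has
finite kernel. Hence $[G_1,G_1]\longrightarrow\prod_{i\in J}H_i$ is an
isogeny. It is an isomorphism, as the target is simply connected.
Consequently,
$$
G_1\,=\,(G_1/[G_1,G_1])\times\prod_{i\in J}H_i\, .
$$
The quotients $G_1$ are cofinal among the algebraic quotients of
$R^\circ$. The lemma follows by passing to the limit.
\end{proof}

\begin{lemma}\label{torus}
Assume {\rm (S1)}, and let $V\subset\Lambda$ be a finite dimensional
$\Pi$--invariant subspace. Then $R^\circ\longrightarrow D(V)$ extends to a
homomorphism $R\longrightarrow D(V)\rtimes\Pi$ over $\Pi$.
\end{lemma}

\begin{proof}
The image of $R_N^*$ in $\Lambda$ is a $\Q$--subspace. Choose $N$ so that
it contains $V$, and set $\Phi:=\Pi/N$. The kernel of
$R_N^*\longrightarrow\Lambda$ is the torsion subgroup of $R_N^*$, which is
divisible. So the inclusion of $V$ lifts to a homomorphism
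$s_0:V\longrightarrow R_N^*$. The formula
$$
s(v)\,:=\,\sum_{\sigma\in\Phi}\sigma\, s_0\bigl(\sigma^{-1}v/|\Phi|\bigr)
$$
defines a $\Phi$--equivariant lift. It corresponds to a quotient map
$\chi:R_N\longrightarrow D(V)$ whose kernel is normal in $R$.

The group $R/{\rm kernel}(\chi)$ is an extension of $\Phi$ by $D(V)$. Now
$\Phi$ is finite and $D(V)(k)=\Hom(V,k^\times)$ is a $\Q$--vector space.
So $H^2(\Phi,\,D(V)(k))=0$, and the extension splits. We obtain a
homomorphism $R\longrightarrow D(V)\rtimes\Phi$. Together with
$R\longrightarrow\Pi$, it gives the required homomorphism.
\end{proof}

Let $(\Pi',E)$ be a simple datum, and choose representatives
$\gamma_1,\ldots,\gamma_n$ for $\Pi/\Pi'$. If $\gamma\in\Pi$ permutes the
cosets by $\sigma\in{\mathfrak S}_n$, then
$\gamma_{\sigma(j)}^{-1}\gamma\gamma_j\in\Pi'$ for all $j$. These elements
define the usual homomorphism from $\Pi$ to the wreath product
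$\Pi'\wr{\mathfrak S}_n$. Set
$$
\Ind(E)\,:=\,\Pi\times_{\Pi'\wr{\mathfrak S}_n}(E\wr{\mathfrak S}_n)\, .
$$
This is a $\Pi$--group with identity component $(E^\circ)^n$.

The group $\Pi$ acts by conjugation on the isomorphism classes of simple
data. Fix one simple datum in each orbit.

\begin{proposition}\label{unique}
A saturated $\Pi$--group is isomorphic, over $\Pi$, to the fiber product
over $\Pi$ of the following groups:
\begin{itemize}
\item $\kappa$ copies of $D(V)\rtimes\Pi$, for each irreducible
representation $V$ of $\Pi$ over $\Q$ with open kernel;

\item $\kappa$ copies of $\Ind(E)$, for each of the fixed simple data
$(\Pi',E)$.
\end{itemize}
In particular, any two saturated $\Pi$--groups are isomorphic over $\Pi$.
\end{proposition}

\begin{proof}
Let $R$ be saturated. Write $\Lambda$ as a direct sum of irreducible
representations. For each summand $V$, Lemma \ref{torus} gives a
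homomorphism $R\longrightarrow D(V)\rtimes\Pi$. By (S3) each $V$ appears
$\kappa$ times.

The simple datum of $\gamma i$ is the conjugate by $\gamma$ of that of
$i$. So in each $\Pi$--orbit in $I$ we can choose an element $i$ whose
simple datum is isomorphic to one of the fixed ones, say $(\Pi',E)$. The
orbits in $I$ are finite and $\kappa$ is infinite. Hence (S4) shows that
each of the fixed simple data arises from exactly $\kappa$ orbits.

Take such an $i$, and lift $\gamma_1,\ldots,\gamma_n$ to
$r_1,\ldots,r_n\in R(k)$. These lifts give homomorphisms
$$
R\,\longrightarrow\,R_{\Pi'}\wr{\mathfrak S}_n\,\longrightarrow\,
E\wr{\mathfrak S}_n\, ,
$$
and hence a homomorphism $R\longrightarrow\Ind(E)$ over $\Pi$. On
$R^\circ$ it is $r\longmapsto (q_i(r_j^{-1}rr_j))_{j=1}^n$. Up to
isomorphisms of the factors, this is the projection of $R^\circ$ to the
product of the $H_{i'}$ with $i'$ in the orbit of $i$.

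Taken together, these homomorphisms map $R$ to the stated fiber product.
The resulting homomorphism is the identity on $\Pi$, and it is an
isomorphism on the identity components by Lemma \ref{product}. So it is an
isomorphism.
\end{proof}

\section{Homomorphisms from surface groups to compact groups}\label{sec4}

The next proposition will be used to verify (S4).

\begin{proposition}\label{compact}
Let $\Gamma'\subset\Gamma_g$ be a subgroup of finite index, where
$g\geq 2$. Let $G$ be a complex linear algebraic group whose identity
component $H$ is almost simple, with Lie algebra $\mathfrak h$. Let
$K\subset G$ be a maximal compact subgroup, and let
$$
\varphi\,:\,\Gamma'\,\longrightarrow\,\Phi\,:=\,G/H\,=\,K/K^\circ
$$
be a surjective homomorphism. Then there is an uncountable set of lifts
$\rho:\Gamma'\longrightarrow K$ of $\varphi$ such that
\begin{enumerate}
\item each $\rho$ has dense image;

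\item the representations $\Ad\rho$ on $\mathfrak h$ are pairwise
nonisomorphic;

\item none of the $\Ad\rho$ extends to a linear representation of a
subgroup $\Gamma''\subset\Gamma_g$ that contains $\Gamma'$ properly.
\end{enumerate}
\end{proposition}

Let $g'\geq 2$ be the genus of $\Gamma'$. We begin by constructing one
lift.

\begin{lemma}\label{onelift}
There is a lift $\rho:\Gamma'\longrightarrow K$ of $\varphi$ such that
$\Ad\rho$ has no nonzero invariant vector.
\end{lemma}

\begin{proof}
Let $T\subset K^\circ$ be a maximal torus, with Lie algebra $\mathfrak t$
and Weyl group $\mathcal W$. The normalizer $N_K(T)$ meets every component
of $K$, and the stabilizer of a Weyl chamber in $N_K(T)/T$ maps
isomorphically to $\Phi$. Thus
$$
N_K(T)/T\,=\,{\mathcal W}\rtimes\Phi\, .
$$
Here $\Phi$ acts on $\mathfrak t$ and $\mathcal W$ through a quotient
$\Sigma$, which is a group of automorphisms of the Dynkin diagram. Let
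$\overline{\varphi}:\Gamma'\longrightarrow\Sigma$ be the induced
surjection.

We first lift $\overline{\varphi}$ to ${\mathcal W}\rtimes\Sigma$ in such
a way that ${\mathfrak t}^{\Gamma'}=0$. Suppose that $\Sigma$ has order at
most three. The mapping class group surjects onto
${\rm Sp}(2g',{\mathbb Z})$, which acts transitively on the nonzero
vectors modulo any prime. So there are standard generators
$a_1,b_1,\ldots,a_{g'},b_{g'}$ of $\Gamma'$ such that
$\overline{\varphi}$ is trivial on all of them except possibly $a_1$. Send
$a_1$ to $\overline{\varphi}(a_1)$, send $a_2$ to a Coxeter element of
$\mathcal W$, and send the other generators to $1$. This respects the
relation $\prod_j[a_j,b_j]=1$, and a Coxeter element fixes no nonzero
vector.

In the remaining case $\Sigma={\mathfrak S}_3$ and $H$ is of type $D_4$.
Then $-1\in{\mathcal W}$. Choose a homomorphism
$\epsilon:\Gamma'\longrightarrow\{\pm1\}$ that does not factor through
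$\Sigma$. The product $\epsilon\,\overline{\varphi}$ is a lift whose image
contains $-1$.

In both cases, pairing this lift with $\varphi$ gives a homomorphism
$$
\psi\,:\,\Gamma'\,\longrightarrow\,{\mathcal W}\rtimes\Phi
$$
over $\Phi$ with ${\mathfrak t}^{\Gamma'}=0$. Since $\Gamma'$ acts through
a finite group, the coinvariants of $\mathfrak t$ vanish as well, and
hence so do those of $T$. By Poincar\'e duality, $H^2(\Gamma',\,T)=0$.
Therefore $\psi$ lifts to a homomorphism
$\rho_0:\Gamma'\longrightarrow N_K(T)$.

Set $\Delta:={\rm kernel}(\psi)$. By \eqref{cw}, the images of the
$\Gamma'$--equivariant homomorphisms $\Delta\longrightarrow{\mathfrak t}$
span $\mathfrak t$. So there is one such homomorphism whose composition
with every root is nonzero. As $\Gamma'/\Delta$ is finite, it extends to a
cocycle $c:\Gamma'\longrightarrow{\mathfrak t}$. For a real number $t$,
$$
\rho_t(\gamma)\,:=\,\exp(tc(\gamma))\,\rho_0(\gamma)
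$$
is again a lift of $\psi$. For all but countably many $t$, every root is
nontrivial on $\rho_t(\Delta)\subset T$. For such a $t$ we have
${\mathfrak h}^\Delta={\mathfrak t}\otimes\C$, and so
${\mathfrak h}^{\Gamma'}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
For a surface group $\Gamma_h$ and a compact Lie group $M$, let
$\Hom^\circ(\Gamma_h,M)$ be the set of homomorphisms with no nonzero
invariant vector in the Lie algebra of $M$. The differential of the map
$M^{2h}\longrightarrow M$ given by the defining relation of $\Gamma_h$ is
surjective at these points (see \cite{Go}). So $\Hom^\circ(\Gamma_h,M)$ is
a manifold of dimension $(2h-1)\dim M$, or it is empty.

Set $n:=\dim K$, and let $\mathfrak k$ be the Lie algebra of $K$. The
lifts of $\varphi$ form an open subset
$\Omega\subset\Hom^\circ(\Gamma',K)$, which is nonempty by Lemma
\ref{onelift}. It has dimension $(2g'-1)n$. The homomorphism
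$K\longrightarrow\Aut({\mathfrak k})$ is a local isomorphism, so
\begin{equation}\label{local}
\Ad\,:\,\Omega\,\longrightarrow\,\Hom^\circ(\Gamma',\Aut({\mathfrak k}))
\end{equation}
is a local diffeomorphism.

Suppose that the image of $\rho\in\Omega$ has closure $M\neq K$. Since $M$
surjects onto $\Phi$, we have $m:=\dim M<n$. The $K$--conjugates of the
elements of $\Hom^\circ(\Gamma',M)$ form the image of the manifold
$K\times^M\Hom^\circ(\Gamma',M)$, of dimension
$$
n+(2g'-2)m\,<\,(2g'-1)n\, .
$$
A compact Lie group has only countably many conjugacy classes of closed
subgroups \cite{Pa}. Hence (1) holds outside a subset of $\Omega$ of
measure zero.

Now let $\rho$ have dense image, and suppose that $\Ad\rho$ extends to
$\tau:\Gamma''\longrightarrow{\rm GL}({\mathfrak h})$ as in (3). Since
$\Gamma'$ has finite index in $\Gamma''$, the closure of $\tau(\Gamma'')$
has identity component $\Ad(K^\circ)$. The conjugation action on the Lie
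algebra of this group is an element of
$\Hom^\circ(\Gamma'',\Aut({\mathfrak k}))$ that restricts to $\Ad\rho$.
The genus of $\Gamma''$ is smaller than $g'$, so the dimension of this
manifold is smaller than that of $\Omega$. There are only finitely many
$\Gamma''$. Using \eqref{local}, we conclude that (1) and (3) both hold
outside a set of measure zero.

Finally, let $\rho$ and $\rho'$ have dense images, and let
$u\in{\rm GL}({\mathfrak h})$ intertwine $\Ad\rho$ and $\Ad\rho'$. Then
$u$ normalizes $\Ad(K^\circ)$. The automorphism of $\mathfrak k$ that it
induces conjugates $\Ad\rho$ to $\Ad\rho'$. An orbit of
$\Aut({\mathfrak k})$ has dimension at most $n$, so each isomorphism class
has measure zero in $\Omega$. Therefore uncountably many isomorphism
classes satisfy (1) and (3).
\end{proof}

\section{Principal bundles with prescribed monodromy}\label{sec5}

To pass from $\C$ to $k$, we need to detect full monodromy by finitely
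many open conditions. The use of Jordan's theorem for this purpose is well
known; compare \cite{BK}.

\begin{lemma}\label{jordan}
Let $G$ be a linear algebraic group over an algebraically closed field
$k_0$ of characteristic zero, with almost simple identity component $H$.
There is an irreducible $G$--module $W$ with the following property. Over
any algebraically closed extension of $k_0$, a closed subgroup
$M\subset G$ that surjects onto $G/H$, and acts irreducibly on both
${\mathfrak h}={\rm Lie}(H)$ and $W$, is equal to $G$.
\end{lemma}

\begin{proof}
By Jordan's theorem there is an integer $J$, depending only on the
dimension of a faithful $G$--module, such that every finite subgroup of
$G$ has an abelian subgroup of index at most $J$. The irreducible
representations of such a finite group have dimension at most $J$. Take
for $W$ any irreducible $G$--module of dimension greater than $J$. Then a
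subgroup $M$ as in the statement is infinite. Its Lie algebra is a nonzero
$M$--submodule of $\mathfrak h$, so it equals $\mathfrak h$. Hence
$M\supset H$, and $M=G$.
\end{proof}

\begin{theorem}\label{saturated}
The $\Pi_X$--group ${\mathcal R}_X$ and the $\widehat{\Gamma}_g$--group
${\mathcal B}_g$ are saturated.
\end{theorem}

\begin{proof}
We first treat $R={\mathcal R}_X$, and write $\Pi=\Pi_X$. For an open
normal subgroup $N\subset\Pi$, let $X_N$ be the corresponding cover of
$X$. By Lemma \ref{covers},
$$
R_N^*\,=\,\Pic^0(X_N)(k)\, .
$$
This group is divisible, so (S1) holds.

Let $V$ be an irreducible representation of $\Pi/N$ over $\Q$. The
corresponding central idempotent of $\Q[\Pi/N]$ cuts out an abelian
subvariety $A\subset\Pic^0(X_N)$, which is nonzero by \eqref{cw}. The
space $A(k)\otimes\Q$ is $V$--isotypical, and it embeds in $\Lambda$. By a
theorem of Frey and Jarden \cite[Theorem 10.1]{FJ}, the group of points of
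a nonzero abelian variety over an algebraically closed field of
characteristic zero has rank equal to the cardinality of the field. So $V$
has multiplicity at least $\kappa$ in $\Lambda$. There are only countably
many $N$, so ${\rm card}(\Lambda)\leq\kappa$. This proves (S3).

Let $i\in I$, and let $Z$ be the center of $H_i$. The quotient map
$R^\circ\longrightarrow H_i/Z$ extends to some $R_N$. This gives a
principal $H_i/Z$--bundle over $X_N$ with semistable adjoint bundle. The
obstruction to lifting its structure group to $H_i$ lies in
$H^2_{\text{\'et}}(X_N,\,Z)$. It vanishes on any connected \'etale cover
$X'\longrightarrow X_N$ of degree divisible by the order of $Z$. By Remark
\ref{adjoint}, a lift over $X'$ gives a homomorphism
${\mathcal S}_{X'}\longrightarrow H_i$ that lifts the given one. It is
surjective, so it factors through ${\mathcal R}_{X'}$. Its restriction to
$R^\circ$ is the lift required in (S2).

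It remains to prove (S4). Let $(\Pi',E)$ be a simple datum, with
$H:=E^\circ$, and let $X'\longrightarrow X$ be the cover given by $\Pi'$.
Choose an algebraic quotient $G$ of $E$ in which $H$ embeds, and set
$\Phi:=G/H$. Then $G^\circ=H$ and
\begin{equation}\label{EG}
E\,=\,G\times_\Phi\Pi'\, .
\end{equation}
Let $\widetilde{X}'\longrightarrow X'$ be the pointed Galois cover given
by $\Pi'\longrightarrow\Phi$.

The pointed curve $X$ and the group $G$ are defined over a countable
algebraically closed subfield $k_0\subset k$. All finite \'etale covers of
$X$ are then defined over $k_0$, and we use the same letters for the
models. Fix an embedding $k_0\subset\C$, and identify $\Gamma_g$ with the
fundamental group of $X(\C)$. Let $\Gamma'$ be that of $X'(\C)$, and let
$\varphi:\Gamma'\longrightarrow\Phi$ be given by $\widetilde{X}'$. Fix a
$G$--module $W$ as in Lemma \ref{jordan}.

Each $\rho$ provided by Proposition \ref{compact} defines a principal
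$G$--bundle $P_\rho$ over $X'_\C$, with
$P_\rho/H=\widetilde{X}'_\C$. The theorem of Narasimhan and Seshadri
\cite{NS} says that passing to the associated bundle is a bijection from
the isomorphism classes of irreducible unitary representations to those of
stable vector bundles of degree zero. So $P_\rho({\mathfrak h})$ and
$P_\rho(W)$ are stable, and the $P_\rho({\mathfrak h})$ are pairwise
nonisomorphic. Moreover, $P_\rho({\mathfrak h})$ is not the pull back of a
vector bundle from any intermediate cover
$$
X'\,\longrightarrow\,X''\,\longrightarrow\,X\, ,\qquad X''\neq X'\, .
$$
Indeed, a bundle over $X''$ with this pull back would be stable of degree
zero, and its unitary representation would extend $\Ad\rho$.

Only countably many vector bundles are defined over $k_0$. So we can fix
$\rho$ such that $P_\rho({\mathfrak h})$ is not defined over $k_0$. There
is a finitely generated $k_0$--subalgebra of $\C$, with spectrum $B$, over
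which $P_\rho$ and the identification of $P_\rho/H$ are defined. Thus we
have a principal $G$--bundle $\mathcal P$ over $X'\times B$, with
${\mathcal P}/H=\widetilde{X}'\times B$, whose geometric generic fiber is
$P_\rho$.

Stability is an open condition. After shrinking $B$, the bundles
${\mathcal P}_b({\mathfrak h})$ and ${\mathcal P}_b(W)$ are therefore
stable for all geometric points $b$ of $B$. Let ${\mathcal M}(X')$ be the
moduli space of semistable vector bundles of degree zero and rank
$\dim{\mathfrak h}$. We get a classifying morphism
$$
\beta\,:\,B\,\longrightarrow\,{\mathcal M}(X')\, ,\qquad
b\,\longmapsto\,{\mathcal P}_b({\mathfrak h})\, .
$$
It is nonconstant by the choice of $\rho$. For each of the finitely many
$X''$ as above, the pull back morphism
${\mathcal M}(X'')\longrightarrow{\mathcal M}(X')$ has closed image. This
image does not contain the image of the generic point of $B$. Shrinking
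$B$ again, we may assume that $\beta(B)$ avoids all these closed subsets.

Take $b\in B(k)$, and choose a point of ${\mathcal P}_b$ over the base
point of $\widetilde{X}'$. By Remark \ref{adjoint} we obtain a
homomorphism ${\mathcal S}_{X'}\longrightarrow G$ that lifts
$\Pi'\longrightarrow\Phi$. Its image acts irreducibly on $\mathfrak h$ and
$W$. So it is surjective by Lemma \ref{jordan}, and it factors through
${\mathcal R}_{X'}=R_{\Pi'}$. Its restriction to $R^\circ$ is a quotient
map onto $H$, and hence it is $q_i$ for an element $i=i(b)\in I$ fixed by
$\Pi'$.

The adjoint representation of $E_i$ in \eqref{Ei} gives a vector bundle
over the cover of $X$ corresponding to $\Pi_i$. Its pull back to $X'$ is
${\mathcal P}_b({\mathfrak h})$. By the choice of $B$, this forces
$\Pi_i=\Pi'$. It also shows that $i(b)$ determines $\beta(b)$. The induced
homomorphism $E_i\longrightarrow G\times_\Phi\Pi'$ is an isomorphism on
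$H$ and on $\Pi'$, so $E_i\cong E$ over $\Pi'$ by \eqref{EG}.

Since $\beta$ is nonconstant, $\beta(B(k))$ has cardinality $\kappa$. We
have thus found $\kappa$ elements of $I$ with the given simple datum.
There are no more than $\kappa$ of them, because such an element is
determined by its adjoint vector bundle over $X'$. This proves that
${\mathcal R}_X$ is saturated.

Now let $R={\mathcal B}_g$, and write $\Gamma_N:=\Gamma_g\cap N$. Then
$R_N^*=\Hom(\Gamma_N,k^\times)$ is divisible, and
$$
R_N^*\otimes\Q\,=\,H^1(\Gamma_N,\,\Q)\otimes_\Q(k^\times\otimes\Q)\, .
$$
As $k^\times\otimes\Q$ has dimension $\kappa$, conditions (S1) and (S3)
follow from \eqref{cw}. The obstruction in (S2) lies in
$H^2(\Gamma_N,\,Z)$, and it vanishes on any subgroup whose index is finite
and divisible by the order of $Z$.

For (S4), take $G$, $k_0$, $W$ and $\varphi$ as before. Only countably
many irreducible representations of $\Gamma'$ have character with values
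in $k_0$, since each of them is defined over $k_0$. So we can choose
$\rho$ in Proposition \ref{compact} such that the trace of some
$\Ad\rho(\gamma)$ is not in $k_0$. Spread $\rho$ out to a family of lifts
$\rho_b:\Gamma'\longrightarrow G$ of $\varphi$, parametrized by an
integral $k_0$--variety $B$. Irreducibility on $\mathfrak h$ and $W$ is an
open condition on $b$. The existence of an extension of $\Ad\rho_b$ to a
given $\Gamma''$ is a constructible condition, by Chevalley's theorem, and
it fails at the generic point. After shrinking $B$, every $\rho_b$ with
$b\in B(k)$ therefore has Zariski dense image by Lemma \ref{jordan}, and
no $\Ad\rho_b$ extends to a larger subgroup of $\Gamma_g$. The trace of
$\Ad\rho_b(\gamma)$ is a nonconstant function of $b$, so there are
$\kappa$ isomorphism classes among the $\Ad\rho_b$.

As above, each $\rho_b$ defines an element $i\in I$ fixed by $\Pi'$. The
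adjoint representation of $E_i$ extends $\Ad\rho_b$ to
$\Gamma_g\cap\Pi_i$. So $\Pi_i=\Pi'$ and $E_i\cong E$, and $i$ determines
$\Ad\rho_b$ up to isomorphism. Since $\Gamma'$ has only $\kappa$ finite
dimensional representations over $k$ up to isomorphism, (S4) follows.
\end{proof}

Theorem \ref{thmB} is now a consequence of Theorem \ref{saturated} and
Proposition \ref{unique}, because any isomorphism
$\Pi_X\longrightarrow\widehat{\Gamma}_g$ makes ${\mathcal R}_X$ a
saturated $\widehat{\Gamma}_g$--group. Comparing the algebraic quotients
of the two groups gives the following.

\begin{corollary}
A reductive group $G$ over $k$, connected or not, is the monodromy group
of a polystable vector bundle of degree zero over $X$ if and only if there
is a homomorphism $\Gamma_g\longrightarrow G(k)$ with Zariski dense image.
\end{corollary}

\section{The unipotent radical and the grading}\label{sec6}

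For a group scheme $S$, we denote by $H^j(S,\,-)$ the cohomology of
rational $S$--modules. It commutes with filtered direct limits.

\begin{lemma}\label{cohomology}
For every ${\mathcal S}_X$--module $V$ we have
$H^2({\mathcal S}_X,\,V)=0$. If $V$ is irreducible, then
$$
\dim H^1({\mathcal S}_X,\,V)\,=\,(g-1)\dim V+\dim V^{{\mathcal S}_X}\, .
$$
\end{lemma}

\begin{proof}
An extension of two semistable vector bundles of degree zero is again
semistable of degree zero. So if $V$ is finite dimensional and $\mathcal V$
is the corresponding bundle, there is a functorial isomorphism
$H^1({\mathcal S}_X,\,V)=H^1(X,\,{\mathcal V})$. The formula follows from
the Riemann--Roch theorem.

As $X$ is a curve, $H^1({\mathcal S}_X,\,-)$ takes surjections of finite
dimensional modules to surjections. By passing to direct limits, it does
so for all modules. Embed $V$ in an injective module $Q$. Then
$H^2({\mathcal S}_X,\,V)=H^1({\mathcal S}_X,\,Q/V)$ is a quotient of
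$H^1({\mathcal S}_X,\,Q)=0$.
\end{proof}

The next lemma is an equivariant form of a standard argument for
prounipotent groups of cohomological dimension one \cite{LM}.

\begin{lemma}\label{unipotent}
Let $S$ and $S'$ be extensions of a pro--reductive group scheme $R$ by
prounipotent groups $U$ and $U'$ respectively. Assume that for every
irreducible $R$--module $V$,
$$
H^2(S,\,V)\,=\,H^2(S',\,V)\,=\,0\quad\text{and}\quad
\dim H^1(S,\,V)\,=\,\dim H^1(S',\,V)\,<\,\infty\, .
$$
Then $S$ and $S'$ are isomorphic over $R$.
\end{lemma}

\begin{proof}
Let $U=U_1\supset U_2\supset\cdots$ be the lower central series of $U$,
and define $U'_n$ similarly. Each successive quotient in these series is
the dual of a rational $R$--module. So it is a product of irreducible
$R$--modules, regarded as vector groups. An extension of a group scheme by
a finite dimensional module is classified by an element of $H^2$. An
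extension by a product of such modules is the fiber product of its push
outs to the factors, and so it splits if all of these do.

The higher cohomology of $R$ vanishes. Hence $S/U_2=(U/U_2)\rtimes R$, and
the inflation--restriction sequence gives
$$
\Hom_R(U/U_2,\,V)\,=\,H^1(S,\,V)
$$
for irreducible $V$. The same holds for $S'$. By the assumption on $H^1$,
there is an isomorphism $S/U_2\longrightarrow S'/U'_2$ over $R$. By the
assumption on $H^2(S,\,-)$, any homomorphism
$S\longrightarrow S'/U'_n$ over $R$ lifts to $S'/U'_{n+1}$. Since
$S'=\varprojlim_n S'/U'_n$, we obtain a homomorphism
$$
\theta\,:\,S\,\longrightarrow\,S'
$$
that induces the chosen isomorphism $S/U_2\longrightarrow S'/U'_2$.

A subgroup of a nilpotent group that surjects onto the abelianization is
the whole group. Applying this to the algebraic quotients of $U'$, we see
that $\theta$ is a quotient map. Let $U_0\subset U$ be its kernel. For
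irreducible $V$ we have the exact sequence
$$
0\longrightarrow H^1(S',\,V)\longrightarrow H^1(S,\,V)\longrightarrow
\Hom_S(U_0,\,V)\longrightarrow H^2(S',\,V)=0\, .
$$
The first two terms have the same finite dimension, so
$\Hom_S(U_0,V)=0$. If $U_0$ were nontrivial, its image in some algebraic
quotient of $S$ would be a nontrivial normal unipotent subgroup. The
abelianization of that image would have an irreducible $S$--module as a
quotient, and $U$ acts trivially on any such module. This is a
contradiction. Hence $\theta$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}{\rm (1)}]
By Theorem \ref{saturated} and Proposition \ref{unique}, the given
isomorphism $\Pi_X\longrightarrow\Pi_Y$ lifts to an isomorphism
${\mathcal R}_X\longrightarrow{\mathcal R}_Y$. By Lemma \ref{cohomology}
and Lemma \ref{unipotent}, this in turn lifts to an isomorphism
${\mathcal S}_X\longrightarrow{\mathcal S}_Y$.
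\end{proof}

We now describe ${\mathcal G}_X$. Fix a line bundle $L$ of degree one over
$X$. Let $L^\times$ be the complement of its zero section, with a base
point over $x$. Let $\widetilde{X}$ be the pro--\'etale universal cover of
$X$. Any line bundle over a finite \'etale cover of $X$ acquires an
$n$--th root on a further connected \'etale cover of degree divisible by
$n$. So we can choose compatible roots $L^{1/n}$ over $\widetilde{X}$.
Then
$$
\widetilde{L}\,:=\,\varprojlim_n\,(L^{1/n})^\times
$$
is a principal $D(\Q)$--bundle over $\widetilde{X}$, and it is a connected
pro--\'etale cover of $L^\times$. The kernel of
$\pi_1(L^\times)\longrightarrow\Pi_X$ is the image of the fundamental
group of a fiber. Therefore $\widetilde{L}$ is the universal cover of
$L^\times$, and this kernel is
$$
\widehat{\mathbb Z}(1)\,=\,D(\Q/{\mathbb Z})\,\subset\,D(\Q)\, .
$$
The action of the connected group $D(\Q)$ on $\widetilde{L}$ lifts its
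action on $L^\times$, so it commutes with the deck transformations.
Consequently $\widetilde{L}$ is a principal bundle over $X$ for the group
scheme
$$
{\mathcal T}_X\,:=\,\bigl(D(\Q)\times\pi_1(L^\times)\bigr)/
\widehat{\mathbb Z}(1)\, ,
$$
where $\widehat{\mathbb Z}(1)$ is embedded antidiagonally. This is a
central extension of $\Pi_X$ by $D(\Q)$.

\begin{proposition}\label{graded}
There is an isomorphism
$$
{\mathcal G}_X\,\cong\,{\mathcal S}_X\times_{\Pi_X}{\mathcal T}_X
$$
under which the grading is the inclusion $D(\Q)\subset{\mathcal T}_X$.
\end{proposition}

\begin{proof}
Let $V$ be a finite dimensional ${\mathcal T}_X$--module on which $D(\Q)$
acts through $\lambda\in\Q$. On a finite \'etale cover of $X$, the
associated bundle $\widetilde{L}(V)$ becomes a direct sum of copies of
$L^\lambda$. So it is semistable of slope $\lambda$. Hence $\widetilde{L}$
defines a graded tensor functor from ${\mathcal T}_X$--modules to
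${\mathcal C}_X$. With a point of $\widetilde{L}$ over the base point of
$\widetilde{X}$, this gives a homomorphism
${\mathcal G}_X\longrightarrow{\mathcal T}_X$ over $\Pi_X$ that is the
identity on $D(\Q)$. In particular $D(\Q)$ embeds in ${\mathcal G}_X$.
The resulting homomorphism
$$
{\mathcal G}_X\,\longrightarrow\,
{\mathcal S}_X\times_{\Pi_X}{\mathcal T}_X
$$
is a morphism of extensions of ${\mathcal S}_X$ by $D(\Q)$, so it is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}{\rm (2)}]
Choose line bundles $L_X$ and $L_Y$ of degree one over $X$ and $Y$. The
two pointed curves and the two line bundles are defined over a countable
algebraically closed subfield of $k$, which we embed in $\C$. Take an
orientation preserving homeomorphism $X(\C)\longrightarrow Y(\C)$ that
respects the base points. Since the degrees agree, it lifts to an
isomorphism of topological $\C^\times$--bundles
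$L_X^\times(\C)\longrightarrow L_Y^\times(\C)$.

In characteristic zero, \'etale fundamental groups are unchanged by an
extension of algebraically closed fields. So we obtain an isomorphism
$\pi_1(L_X^\times)\longrightarrow\pi_1(L_Y^\times)$ that is the identity
on $\widehat{\mathbb Z}(1)$. It induces an isomorphism
$\alpha:\Pi_X\longrightarrow\Pi_Y$, and an isomorphism
${\mathcal T}_X\longrightarrow{\mathcal T}_Y$ over $\alpha$ that is the
identity on $D(\Q)$. By part (1), $\alpha$ also lifts to an isomorphism
${\mathcal S}_X\longrightarrow{\mathcal S}_Y$. The assertion now follows
from Proposition \ref{graded}.
\end{proof}

\begin{remark}
The assumption on the characteristic cannot be removed. Over
$\overline{\mathbb F}_p$, only finitely many curves of genus $g\geq2$ have
a given \'etale fundamental group \cite{Ta}, and this group is still the
group of connected components of the $S$--fundamental group scheme.
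\end{remark}

\end{document}
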